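\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newcommand{\eps}{\varepsilon}

\title{Weight-Independent Approximation Algorithms for\\
Multi-Robot Patrol-Scheduling with Min-Max Latency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how $k$ robots of unit speed should patrol $n$ weighted sites in a metric space so as to minimize the largest weighted time between two visits to a site. The best known approximation factor is $O(k\log\frac{w_{\max}}{w_{\min}})$, where $w_{\max}$ and $w_{\min}$ are the extreme weights, and even for one robot only logarithmic factors were known. We give a deterministic polynomial-time algorithm with approximation factor $O(\log 2k)$, independent of the weights and of $n$. This is a constant factor for every fixed number of robots, and in particular for continuous bamboo garden trimming. We also show that with $(1+\eps)k$ robots one can come within a factor $O(\eps^{-3})$ of the optimum for $k$ robots, for all $k$.
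\end{abstract}

\section{Introduction}

Robots that guard or inspect an area must return to each location again and again, and to important locations more often than to others. In the \emph{patrol-scheduling problem} we are given $n$ weighted sites in a metric space and $k$ robots of unit speed. The \emph{latency} of a site is the longest time for which it is left unvisited. We want an infinite schedule that minimizes the maximum, over all sites, of weight times latency.

\medskip\noindent\textbf{Related Work.}
For one robot the problem contains metric TSP and is APX-hard. Alamdari, Fata and Smith~\cite{AFS} gave approximation factors $O(\log n)$ and $O(\log\frac{w_{\max}}{w_{\min}})$. G\k{a}sieniec et al.~\cite{BGT} obtained the same bounds under the name \emph{continuous bamboo garden trimming}.

For $k$ robots, Afshani et al.~\cite{A20} gave an $O(k^2\log\frac{w_{\max}}{w_{\min}})$-approximation. Chen, Hung and Klasing~\cite{CHK} improved the factor to $O(k\log\frac{w_{\max}}{w_{\min}})$, which to our knowledge is the best so far; see~\cite{WWH} for a recent overview. Constant factors are known for equal weights~\cite{A20,A22}, and for sites on a line in time $(nw_{\max}/w_{\min})^{O(k)}$~\cite{A20}. Asghar, Smith and Sundaram~\cite{ASS} fix the latencies and approximate the number of robots within a logarithmic factor.

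Related questions arise when clients are supplied by daily tours from one depot. Bosman et al.~\cite{RFTT} give logarithmic approximations in general metrics for clients with fixed turnover times. Bosman and Olver~\cite{BO} give a doubly logarithmic one for the total cost in inventory routing.

\medskip\noindent\textbf{Challenges.}
The logarithm in the known patrolling bounds comes from touring the weight classes separately, whereas a good schedule may serve many classes on one trip. A linear program can say how often each trip should be made, but not in which order. A single trip passes many sites, and each of them needs its own visits to be evenly spread.

With several robots there is a second difficulty: $k$ is a hard constraint, so we cannot afford to round the number of robots up in each region. An isolated site may tie down a whole robot that is nevertheless idle most of the time. This spare time may be needed for sites elsewhere.

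\medskip\noindent\textbf{Our results.}
In Section~\ref{sec:general} we give a polynomial-time $O(\log 2k)$-approximation, where $k$ is part of the input (Theorem~\ref{thm:main}). For $k=1$ this is optimal up to the value of the constant. The main step is to organize the sites into a forest in which each site reaches its children by an \emph{acyclic} flow. Such a flow can be spread evenly over time at no loss. A packing argument shows that all these flows together cost only a constant times the value of a linear program, however many weight classes there are.

In Section~\ref{sec:extra} we show that the factor becomes $O(\eps^{-3})$ if we may use $(1+\eps)k$ robots (Theorem~\ref{thm:extra}). We do not obtain an absolute constant with exactly $k$ robots.

Several ingredients have precedents. Our stations resemble the depots of~\cite{A20}, and Lemma~\ref{lem:remove} develops the idea, from the same paper, of pinning one robot to each depot. Lemma~\ref{lem:tree} is a variant of the light trees of Khuller, Raghavachari and Young~\cite{KRY}. Friggstad and Swamy~\cite{FS} obtained acyclic flows for vehicle routing by keeping the parts of paths that move away from a root. We halve flows by Euler partitions~\cite{Gabow}, and Lemma~\ref{lem:pack} is in the spirit of Carleson packing arguments in analysis.

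\section{Problem Definition}

Let $(P,d)$ be a metric space on $n$ sites with rational distances, and let each site $v$ have a rational weight $w_v>0$. As in~\cite{A20}, the robots move in the continuous space $C(P,d)$, in which every two sites $u,v$ are joined by a segment of length $d(u,v)$. We write $B(x,r)$ for a closed ball. A \emph{schedule} gives each robot a $1$-Lipschitz map from $[0,\infty)$ to $C(P,d)$. The latency $L_v$ is the supremum of the lengths of the time intervals in which no robot is at $v$. Let $L^*$ be the infimum of the \emph{weighted latency} $\max_v w_vL_v$ over all schedules for $k$ robots. We assume $n>k$, since otherwise $L^*=0$.

Put $K=2^{20}$; we make no attempt to optimize constants. Given a guess $L>0$, the \emph{period} $p_v$ of $v$ is the smallest integer power of $K$ that is at least $L/w_v$. We write $y_v=1/p_v$. For a power of two $q$, a \emph{window} of length $q$ is an interval $[aq,(a+1)q]$ with $a\in\{0,1,\dots\}$. The \emph{windows of $v$} are those of length $p_v$, and $v$ is \emph{served} if it is visited in each of them. We call $L$ \emph{feasible} if $k$ robots of unit speed can serve all sites. Every $L>L^*$ is feasible.

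\begin{observation}\label{obs:search}
Suppose that a polynomial-time procedure, given $L$, either fails or serves all sites with robots of speed $\alpha$, and that it does not fail if $L$ is feasible. Then we can compute in polynomial time a unit-speed schedule with weighted latency at most $4K\alpha L^*$, using as many robots as the procedure.
\end{observation}
\begin{proof}
Let $d_{\min}$ and $d_{\max}$ be the extreme distances between distinct sites. Since $n>k$, we have $w_{\min}d_{\min}\le L^*\le w_{\max}nd_{\max}$. Start from the lower bound and double $L$ until the procedure succeeds. Then $L\le 2L^*$. After slowing the robots down, $v$ has latency at most $2\alpha p_v\le 2\alpha KL/w_v$.
\end{proof}

We will also use the following fact, obtained by cutting a walk into equal parts.

\begin{observation}\label{obs:cut}
If a walk of length $\ell$ visits a set $X\subseteq B(c,\Delta)$ of sites, then for every $m\ge1$ the set $X$ is visited by $m$ closed walks from $c$, each of length at most $\ell/m+2\Delta$.
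\end{observation}

\section{An Approximation Algorithm in a General Metric}\label{sec:general}

Let $R=K\lceil\log_2 2k\rceil$. We describe a procedure as in Observation~\ref{obs:search} with speed $O(R)$. Only Lemmas~\ref{lem:remove}, \ref{lem:lp}, \ref{lem:local} and~\ref{lem:hall} depend on this value of $R$ or on the bound $|D|\le k$ below. The other lemmas of this section hold for every $R\ge4$. The procedure has three stages.
\begin{itemize}
\item We select at most $k$ \emph{stations}, at which the robots are based. A linear program distributes the robots over the stations and covers the sites fractionally by paths.
\item We use these paths to build a forest on the sites, whose inner nodes we call \emph{leaders}.
\item We turn the forest into \emph{jobs} and give each robot a constant number of them.
\end{itemize}

\subsection{Stations and fractional covers}

Scan the sites by non-increasing weight, and hence by non-decreasing period. A station $i$ \emph{covers} $v$ if $p_i\le p_v$ and $d(i,v)\le Rp_i$. A site becomes a station if no earlier station covers it. Let $D$ be the set of stations. Every site is covered, and
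\begin{equation}\label{eq:sep}
d(i,j)>R\min(p_i,p_j)\qquad\text{for distinct } i,j\in D.
\end{equation}

A station $i$ \emph{admits} $v$ if $p_i\le p_v$ and $d(i,v)\le 20Rp_i$. An \emph{$i$-path} $Q$ is a sequence of distinct sites admitted by $i$. Its cost is $p_i+|Q|$, where $|Q|$ is its length. A \emph{fractional cover} of $X\subseteq P$ is a finite collection of such paths, each with a designated station and a weight $x_Q>0$, in which the paths through each $v\in X$ have total weight at least $y_v$. The \emph{load} $\ell_i$ of station $i$ is the sum of $x_Q(p_i+|Q|)$ over its paths.

A \emph{route} is a set of visits $(v,t)$, with $v$ a site and $t$ a time, such that any two of them satisfy $d(v,v')\le 2|t-t'|$. The visits of a robot form a route. The first lemma below says that each station ties down a whole robot. The second turns routes into a fractional cover. Both are proved in Appendix~\ref{app:cover}.

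\begin{lemma}\label{lem:remove}
If $L$ is feasible then $|D|\le k$. Moreover, for every $W\subseteq D$, the sites that no station of $W$ covers can be served by at most $4(k-|W|)$ routes.
\end{lemma}

\begin{lemma}\label{lem:convert}
Let $S\subseteq D$, and let $X$ be a set of sites, each covered by a station of $S$. If $m$ routes serve $X$, then $X$ has a fractional cover that uses only stations of $S$ and has total load at most $56m+|S|$.
\end{lemma}

To compute a cover we use a theorem of Bang-Jensen, Frank and Jackson~\cite{BFJ}, in the polynomial-time form due to Post and Swamy~\cite{PS}.
\begin{quote}
Let a digraph with root $r$ have non-negative rational capacities, such that at each vertex other than $r$ the incoming capacity is at least the outgoing capacity. Then one can compute in polynomial time a weighted family of out-arborescences rooted at $r$ such that those containing an arc weigh at most its capacity, and those containing a vertex $v\ne r$ weigh at least the value of a maximum flow from $r$ to $v$.
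\end{quote}

\begin{lemma}\label{lem:lp}
In polynomial time we can either fail, or find numbers $s_i\ge1$ with $\sum_{i\in D}s_i\le k$ and a fractional cover of $P$ with $\ell_i\le4000s_i$ for all $i\in D$. We do not fail if $L$ is feasible.
\end{lemma}
\begin{proof}
Let $L$ be feasible. We first show that a solution with $\ell_i\le 1000s_i$ exists. Suppose not. The vectors that dominate the load vector of some cover form a polyhedron. It is disjoint from the polytope of all allowed vectors $1000s$, which is non-empty by Lemma~\ref{lem:remove}. A separating hyperplane gives prices $\lambda_i\ge0$ with $\max_i\lambda_i=1$ such that every cover satisfies
\begin{equation}\label{eq:price}
\sum_i\lambda_i\ell_i>1000\Bigl(k-|D|+\sum_i\lambda_i\Bigr).
\end{equation}
For $j\ge0$ let $W_j=\{i:\lambda_i\le2^{-j}\}$, and let $X_j$ be the set of sites covered by $W_j$ but not by $W_{j+1}$. By Lemma~\ref{lem:remove}, $X_j$ is served by $4(k-|W_{j+1}|)$ routes. Lemma~\ref{lem:convert} with $S=W_j\setminus W_{j+1}$ gives a cover of $X_j$ with total load at most $225(k-|W_{j+1}|)$, on stations of price at most $2^{-j}$. A site in no $X_j$ is covered by a station of price zero, and we give it a one-site path of that station. The resulting cover has
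\[
\sum_i\lambda_i\ell_i\le 225\sum_{j\ge0}2^{-j}\Bigl(k-|D|+|\{i:\lambda_i>2^{-j-1}\}|\Bigr)
\le 225\Bigl(2(k-|D|)+4\sum_i\lambda_i\Bigr),
\]
which contradicts~\eqref{eq:price}.

For the algorithm, let $G_i$ be the complete graph on the sites admitted by $i$, with costs $d$, plus a new root joined to each of these sites by an edge of cost $p_i$. Consider the linear program that asks for numbers $s_i$ as in the statement, edge capacities on each $G_i$ of total cost at most $1000s_i$, and numbers $z_{iv}\ge0$ with $\sum_iz_{iv}\ge y_v$, such that $G_i$ supports a flow of value $z_{iv}$ from the root to $v$, separately for each $v$. Joining the first site of each path to the root turns the cover above into a solution. We fail if there is no solution.

Otherwise, replace each edge of $G_i$ by two opposite arcs and apply the quoted theorem. Delete the root from each arborescence and shortcut a depth-first traversal of each component to an $i$-path. Each of these two steps at most doubles the cost.
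\end{proof}

By splitting paths into copies and skipping surplus sites, we assume from now on that the paths through each site $v$ have total weight \emph{exactly} $y_v$.

\subsection{Leaders}

We first straighten the paths. The next lemma is proved in Appendix~\ref{app:sched}.

\begin{lemma}\label{lem:tree}
For every path $Q$ we can compute a rooted spanning tree of its sites, of length at most $2|Q|$, in which the tree distance from any site to any of its ancestors is at most twice their distance in $d$.
\end{lemma}

Attach a new infinite ray to the root of this tree, extend the metric to the rays, and let $H_Q$ be the tree together with its ray. The rays serve only for accounting, and no robot will use them. For $v\in Q$, let $\gamma=\gamma_{v,Q}$ be the unit-speed curve that runs from $v$ to the root and then along the ray. Then
\begin{equation}\label{eq:bilip}
d(\gamma(s),\gamma(s'))\ge|s-s'|/2\qquad\text{for all } s,s'\ge0.
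\end{equation}
For two sites this is Lemma~\ref{lem:tree}. It extends to all points, because a shortest connection between two different edges (or an edge and the ray) passes through an endpoint of each. In particular, the part of $\gamma$ inside a ball of radius $r$ has length at most $4r$.

Let $\phi(s)=d(v,\gamma(s))-s/4$, and call $s$ a \emph{record} if $\phi(s)\ge\phi(s')$ for all $s'\le s$. Any two records satisfy
\begin{equation}\label{eq:record}
|s-s'|\le 4\,|d(v,\gamma(s))-d(v,\gamma(s'))|.
\end{equation}
The \emph{trace} $\Gamma_{v,Q}(t)$ is the set of points $\gamma(s)$ for records $s\le t$. It contains $v$ and lies in $B(v,t)$. It has length at least $t/4$, since $\phi(0)=0$, $\phi(t)\ge t/4$, and $\phi$ is piecewise linear with slope at most $1$. Traces are finite unions of segments and can be computed in polynomial time.

Next, choose for each station $i$ a radius $\rho_i\in[20Rp_i,21Rp_i]$ such that
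\begin{equation}\label{eq:gap}
|d(i,j)-\rho_i|>\frac{Rp_i}{3|D|}\qquad\text{for all } j\in D.
\end{equation}
This is possible because at most two thirds of the interval is forbidden. The \emph{home} of a site $v$ is a station $i$ of smallest period with $d(i,v)\le\rho_i$, and $\sigma_v$ denotes the period of the home. Then $\sigma_v\le p_i$ for every station $i$ that admits $v$, and so $\sigma_v\le p_v$.

The procedure below gives each site $u$ a \emph{radius} $t_u$. The \emph{flux} of a leader $v$ through a ball is the total weight of the paths $Q\ni v$ whose trace $\Gamma_{v,Q}(t_v)$ meets the ball.

\medskip\noindent\fbox{\begin{minipage}{0.97\textwidth}
\textsc{Choose-Leaders}$(X)$
\begin{algorithmic}[1]
\For{the values $t=R\cdot4^a$ with $a\in\mathbb Z$, in decreasing order}
 \For{each non-leader $u\in X$ with $R\sigma_u/n\le t\le R\sigma_u$, by non-decreasing period}
  \If{some leader $v\in X$ has flux at least $y_u/256$ through $B(u,4t)$}
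   \State $\mathrm{parent}(u)\gets v$ and $t_u\gets t/4$
  \Else
   \State make $u$ a leader with $t_u\gets t$, keeping its parent if it has one
  \EndIf
 \EndFor
\EndFor
\end{algorithmic}
\end{minipage}}\medskip

Each site is tested $O(\log n)$ times, first with $t=R\sigma_u$, and we skip the values of $t$ at which no site is tested. The outcome of a run has the following properties.
\begin{itemize}
\item[(P1)] Two leaders of the same radius $t$ are more than $4t$ apart. Otherwise the earlier one, $v$, would have had flux $y_v\ge y_u$ through the ball of the later one, $u$.
\item[(P2)] If $u,v$ are leaders and $t_u<t_v$, then $v$ has flux less than $y_u/256$ through $B(u,4t_u)$.
\item[(P3)] If $u$ has parent $v$, then $t_v\ge4t_u$ and $v$ has flux at least $y_u/256$ through $B(u,16t_u)$. Hence $d(u,v)\le5t_v$. Also $y_v\ge y_u/256$, so $p_v\le p_u$, as periods are powers of $K$.
\item[(P4)] A site $u$ without a parent is a leader with $t_u=R\sigma_u$. A non-leader has $t_uy_u\le R/n$.
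\end{itemize}

We will see that serving a site $u$ costs $O(t_uy_u)$ per unit of time. To bound the sum of these costs, take the \emph{disjoint} union of all $H_Q$, and let $\mu$ be the measure that is $x_Q$ times length on $H_Q$. Distances from points of this union are still measured by $d$. For a leader $v$, let $\Gamma_v$ be the union of its traces $\Gamma_{v,Q}(t_v)$. Then $\mu(\Gamma_v)\ge t_vy_v/4$.

\begin{lemma}\label{lem:pack}
Let $A$ be any set of leaders from one run. For $v\in A$ let $E_v\subseteq\Gamma_v$ satisfy $\mu(E_v)\ge t_vy_v/8$. Then $\sum_{v\in A}t_vy_v\le16\,\mu\bigl(\bigcup_{v\in A}E_v\bigr)$.
\end{lemma}
\begin{proof}
For $u\in A$, let $f(u)$ be the leader $v\in A$ of smallest radius with $t_v>t_u$ and $d(u,v)\le2t_v$, if there is one. It is unique by (P1). Put
\[
E'_v=E_v\setminus\bigcup_{u:\,f(u)=v}B(u,4t_u).
\]
We claim that the sets $E'_v$ are disjoint. Let $a\in E_u\cap E_v$ with $u\ne v$ and $t_u\le t_v$. Then $d(u,v)\le2t_v$, so $t_u<t_v$ by (P1). Along the sequence $u,f(u),f(f(u)),\dots$ the radii grow by a factor of at least $4$. By induction, each member $u'$ satisfies $d(a,u')\le\frac83t_{u'}$. If $t_{u'}<t_v$, then $d(u',v)\le\frac23t_v+t_v\le2t_v$. So $f(u')$ exists, and it either equals $v$ or has smaller radius than $v$. The sequence therefore contains some $u'$ with $f(u')=v$. Since $a\in B(u',4t_{u'})$, we get $a\notin E'_v$. This proves the claim.

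If $f(u)=v$, then (P2) and~\eqref{eq:bilip} show that the part of $\Gamma_v$ in $B(u,4t_u)$ has measure at most $16t_u\cdot y_u/256$. Each $u$ is charged at most once, so
\[
\mu\Bigl(\bigcup_{v\in A}E_v\Bigr)\ge\sum_{v\in A}\mu(E'_v)
\ge\frac18\sum_{v\in A}t_vy_v-\frac1{16}\sum_{u\in A}t_uy_u.\qedhere
\]
\end{proof}

In this section we run \textsc{Choose-Leaders} separately on each \emph{class} $\{v:\sigma_v=\sigma\}$. Different classes may charge the same path, but the overlap is small.

\begin{lemma}\label{lem:local}
Let $A$ be a set of leaders from any classes, and let $N(A)$ be the set of stations that have a path through a site of $A$. Then $\sum_{v\in A}t_vy_v=O(R)\sum_{i\in N(A)}\ell_i$.
\end{lemma}
\begin{proof}
Let $E_v$ consist of the points of $\Gamma_v$ at distance at least $t_v/(32k)$ from every station. By~\eqref{eq:bilip}, each of the at most $k$ stations removes length at most $t_v/(8k)$ from each trace. Hence $\mu(E_v)\ge t_vy_v/8$. Let $E^\sigma$ be the union of the $E_v$ over the leaders $v\in A$ of class $\sigma$. By Lemma~\ref{lem:pack} it suffices to bound $\sum_\sigma\mu(E^\sigma)$.

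On the ray of an $i$-path, $E^\sigma$ is empty unless $\sigma\le p_i$, and it has length at most $R\sigma$. These lengths sum to at most $2Rp_i$.

Now let $a$ be a point on the tree of a path, at distance $\delta$ from its nearest station $j$. Suppose $a\in E_v$ and $\sigma_v=\sigma$. Then $t_v\le32k\delta$, so $v\in B(j,33k\delta)$. Also $\delta\le t_v+21R\sigma\le22R\sigma$. Only $O(\log2k)$ classes satisfy $\delta/22\le R\sigma<99k^2\delta$. If a station $i$ has $Rp_i\ge99k^2\delta$, then by~\eqref{eq:gap} the ball $B(j,33k\delta)$ is contained in $B(i,\rho_i)$ or disjoint from it. By the definition of homes, the sites of this ball thus include at most one class with $R\sigma\ge99k^2\delta$. So $a$ lies in $O(\log2k)$ of the sets $E^\sigma$.

Altogether an $i$-path $Q$ contributes at most $x_Q\bigl(2Rp_i+O(\log2k)|Q|\bigr)$, and it contributes only if $i\in N(A)$.
\end{proof}

\subsection{From leaders to schedules}

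The parent relation defines a forest. The \emph{cell} $V_c$ of a station $c$ is the union of the trees whose root has home $c$. Such a root has radius $Rp_c$. By (P3), every site of $V_c$ has period at least $p_c$ and lies within distance $21Rp_c+\frac{20}3Rp_c\le28Rp_c$ of $c$. Define
\[
\Lambda_c(T)=\sum_{u\in V_c,\ p_u\le T}t_uy_u .
\]
Let $q\le T$ be powers of two, and call the windows of length $q$ in $[0,T]$ \emph{days}. A \emph{plan} for $X\subseteq V_c$ with day length $q$ and horizon $T$ assigns to each day a closed walk from $c$. We require that for every $v\in X$, each window of $v$ inside $[0,T]$ contains a day whose walk visits $v$.

\begin{lemma}\label{lem:flow}
For every power of two $T\ge p_c$, the cell $V_c$ has a plan with day length $p_c$, horizon $T$, and total length $O(T\Lambda_c(T))$. It can be computed in time polynomial in the input size and $T/p_c$.
\end{lemma}
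\begin{proof}
Ignore the sites of period greater than $T$. By (P3), the remaining sites are closed under taking parents. Fix a leader $v$. We build a flow from $v$ through its children and then spread it over time.

\emph{The flow.} By (P3), and after splitting paths into copies, we can assign each child $u$ to paths $Q\ni v$ of total weight exactly $y_u/256$ whose traces meet $B(u,16t_u)$. Order the children by distance from $v$, breaking ties in a fixed way. Let $u_1,\dots,u_m$ be the children assigned to one path, in this order. Put $e_j=16t_{u_j}$, and choose a record $s_j\le t_v$ with $d(u_j,\gamma(s_j))\le e_j$. Put $u_0=v$ and $s_0=e_0=0$. By~\eqref{eq:record},
\[
d(u_j,u_{j+1})\le e_j+e_{j+1}+|s_{j+1}-s_j|
\le4\bigl(d(v,u_{j+1})-d(v,u_j)\bigr)+5(e_j+e_{j+1}).
\]
Since $d(v,u_m)\le t_v+e_m$, the walk $u_0,u_1,\dots,u_m$ has length at most $4t_v+14\sum_je_j$. Send $256Tx_Q$ units of flow along this walk, and then at no cost to a new sink.

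All these walks respect the same order, so we obtain a flow in an acyclic digraph. It has value $256T/p_v$, exactly $T/p_u$ units pass through each child $u$, and its cost is $O(T)(t_vy_v+\sum_ut_uy_u)$. The prescribed amounts are integers. Hence there is an integral flow with the same amounts and no larger cost. Decompose it into paths from $v$ to the sink, which we call \emph{trips}.

\emph{Halving.} We pass the trips down from $[0,T]$ to ever smaller windows. The invariant is that a window $J$ holds $256|J|/p_v$ trips, and each child $u$ with $p_u\le|J|$ lies on exactly $|J|/p_u$ of them. Let $|J|>p_v$. Cut the trips of $J$ into segments at the children with $p_u<|J|$. An even number of segments enters, and an even number leaves, each of these children, the site $v$, and the sink.

Regard the segments as the edges of a bipartite multigraph between start vertices and end vertices. All degrees are even. Coloring the edges alternately along Euler tours therefore splits the segments at every vertex evenly into two colors. Each color class is a flow, and by acyclicity it decomposes into trips that start at $v$. Give one class to each half of $J$. This preserves the invariant and the total length, and it loses no visit.

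In the end each window of $v$ holds $256$ trips, and each window of a child $u$ contains a window of $v$ that has a trip through $u$.

\emph{The plan.} Visit each root $v$ once in each of its windows by going from $c$ to $v$ and back, which costs at most $42t_v$. Then work down the forest. For each window $J$ of a leader $v$, take a day in $J$ on which $v$ is visited, and insert at that visit the trips of $J$, each traversed out and back. Every site $u$ is then visited in each of its windows, and it contributes $O(Tt_uy_u)$ to the total length.
\end{proof}

Lemma~\ref{lem:flow} bounds only the average length of a daily walk. Since it holds for every horizon, we can also bound the maximum.

\begin{lemma}\label{lem:level}
Let $X\subseteq V_c\cap B(c,\Delta)$ have all its periods in $[q,T]$. Suppose that for every power of two $T'\in[q,T]$ we have a plan for $X$ with day length $q$ and horizon $T'$ whose walks have average length at most $a$. Then we can compute a plan with horizon $T$ in which every walk has length at most $10a+2\Delta$, in time polynomial in the size of the given plans.
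\end{lemma}

Fix a number $\beta\ge R$. Each cell $V_c$ gets a \emph{job} with index $0$ and \emph{deadline} $p_c$. For each integer $g$ with $1\le g\le\Lambda_c(\infty)/\beta$ it also gets a job with index $g$, whose deadline is the smallest $p$ with $\Lambda_c(p)\ge g\beta$. A robot based at station $i$ \emph{can take} a job of $V_c$ with deadline $p$ if
\[
p_c\le p_i\le p\qquad\text{and}\qquad d(i,c)\le48Rp_i .
\]
In particular, a robot based at $c$ can take every job of $V_c$.

\begin{lemma}\label{lem:jobs}
Suppose that every station has a robot, every job is assigned to a robot that can take it, and every robot has $O(1)$ jobs. Then we can compute in polynomial time a periodic schedule in which these robots serve all sites at speed $O(\beta)$.
\end{lemma}

Lemmas~\ref{lem:level} and~\ref{lem:jobs} are proved in Appendix~\ref{app:sched}. It remains to assign the jobs. Let $\beta=2R$, and base $\lfloor s_i\rfloor\ge s_i/2$ robots at station $i$. This uses at most $k$ robots.

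\begin{lemma}\label{lem:hall}
The jobs can be assigned in polynomial time as required by Lemma~\ref{lem:jobs}.
\end{lemma}
\begin{proof}
Give job $0$ of each cell to a robot of its own station. Let $\mathcal J$ be any set of other jobs. For each cell $V_c$ that has a job in $\mathcal J$, let $p(c)$ be the largest deadline of such a job. Let $A$ consist of the leaders $u\in V_c$ with $p_u\le p(c)$, over all these cells.

The cell $V_c$ has at most $\Lambda_c(p(c))/(2R)$ jobs in $\mathcal J$. Since $\Lambda_c(p(c))\ge2R$, by (P4) the leaders account for at least half of $\Lambda_c(p(c))$. Lemmas~\ref{lem:local} and~\ref{lem:lp} now give
\[
|\mathcal J|\le\frac1R\sum_{u\in A}t_uy_u=O(1)\sum_{i\in N(A)}\lfloor s_i\rfloor .
\]
A station $i\in N(A)$ admits some $u\in A\cap V_c$. As the classes were treated separately, $\sigma_u=p_c$. Hence $p_c\le p_i\le p_u\le p(c)$ and $d(i,c)\le20Rp_i+28Rp_c\le48Rp_i$. So every robot at $i$ can take a job of $\mathcal J$. By Hall's theorem, applied with a constant number of copies of each robot, the assignment exists, and bipartite matching finds it.
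\end{proof}

Every step takes polynomial time, and only Lemma~\ref{lem:lp} can fail. Observation~\ref{obs:search} gives our main result.

\begin{theorem}\label{thm:main}
Given $n$ weighted sites in a metric space and a number $k\ge1$, one can compute in deterministic polynomial time a periodic schedule for $k$ robots with weighted latency $O(\log2k)\cdot L^*$.
\end{theorem}

For $k=1$ the robot starts at a heaviest site. The theorem therefore also gives a constant-factor approximation for continuous bamboo garden trimming as defined in~\cite{BGT}.

\section{A Constant Factor with Few Additional Robots}\label{sec:extra}

Let $0<\eps\le1$, $\eta=\lceil32/\eps\rceil$, and $R=\eta^2$. With this smaller radius there may be more than $k$ stations, but not many more. The proof of the next lemma is in Appendix~\ref{app:extra}.

\begin{lemma}\label{lem:few}
If $L$ is feasible then $|D|\le(1+\eps/2)k$.
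\end{lemma}

\begin{theorem}\label{thm:extra}
For every $k\ge1$ and $0<\eps\le1$, one can compute in deterministic polynomial time a periodic schedule for at most $(1+\eps)k$ robots with weighted latency $O(\eps^{-3})\cdot L^*$. Here $L^*$ is the optimum for $k$ robots.
\end{theorem}
\begin{proof}
Let $L$ be feasible. By Lemma~\ref{lem:convert} with $S=D$ and $m=k$, there is a fractional cover of $P$ with total load $O(k)$. We compute one by the linear program of Lemma~\ref{lem:lp}, dropping the variables $s_i$ and their constraints and minimizing the total cost.

Run \textsc{Choose-Leaders} once, on all of $P$. A leader on an $i$-path has radius at most $Rp_i$, so the traces occupy length at most $2|Q|+Rp_i$ in $H_Q$. Lemma~\ref{lem:pack} with $E_v=\Gamma_v$, together with (P4), gives
\[
\sum_{u\in P}t_uy_u\le R+16R\sum_i\ell_i\le CRk
\]
for an absolute constant $C\ge1$. Form the cells and jobs with $\beta=2CR/\eps$. There are at most $|D|+\eps k/2\le(1+\eps)k$ jobs; for a general guess $L$, we fail if there are more. Give each job its own robot, based at the station of its cell. By Lemma~\ref{lem:jobs}, speed $O(\beta)=O(\eps^{-3})$ suffices. Now apply Observation~\ref{obs:search}.
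\end{proof}

\section{Conclusion and Future Work}

The approximation factor for patrol scheduling need not depend on the weights or on the number of sites. The main remaining question is whether an absolute constant is possible with exactly $k$ robots. Our logarithm arises in Lemmas~\ref{lem:remove} and~\ref{lem:local}. In the former it reflects the fact that robots at nearby stations can pass a trip on to each other, as in a relay race, which our schedules never do. It would also be useful to reduce our constants, which are very large.

\appendix
\section*{Appendix}

\section{Proofs for Stations and Fractional Covers}\label{app:cover}

Given some subsets of $C(P,d)$, we \emph{contract} them by letting $d^*(x,y)$ be the infimum length of a journey from $x$ to $y$ in which jumps within any one of the subsets are free. Such a journey need not use any subset twice. A \emph{virtual robot} is a map $f:[0,\infty)\to C(P,d)$ with $d^*(f(t),f(t'))\le|t-t'|$.

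\begin{observation}\label{obs:discard}
Suppose that in every window of length $p$, at least $m$ virtual robots stay inside a set $Z$. After contracting $Z$ as well, we can do with $m$ fewer virtual robots without losing any visit outside $Z$.
\end{observation}
\begin{proof}
In each window discard $m$ robots that stay in $Z$. At the boundary between two windows, the robots discarded only in the first and those discarded only in the second are equal in number, and all are in $Z$. Pair them up and splice their maps.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:remove}]
Let $U$ be the set of sites not covered by $W$, and let $H=D\setminus W$. A site of $U$ within distance $20000p_i$ of a station $i\in W$ has period less than $p_i$, since $i$ does not cover it.

Process $W$ by non-decreasing period, maintaining a set $U'$ that is initially $U$. The station $i$ has one of three types.
\begin{itemize}
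\item[(a)] No site of $U'$ is within distance $100p_i$ of $i$. Put $r_i=p_i$.
\item[(b)] Type (a) does not apply, and no site of $U'$ has its distance from $i$ in $(200p_i,20000p_i]$. Put $r_i=200p_i$.
\item[(c)] Neither of the above applies.
\end{itemize}
For types (a) and (b), remove $X_i=U'\cap B(i,r_i)$ from $U'$. The sites left in $U'$ and the unprocessed stations of $W$ are called \emph{live}. After the removal, all live sites are more than $100r_i$ from $i$; for the stations this follows from~\eqref{eq:sep}.

\smallskip\emph{Step 1: at most $3|H|$ stations have type (b) or (c).}
For each $v\in U$ fix a covering station $h(v)\in H$. Say that $i\in W$ \emph{sees} $h$ if some $v\in U$ with $h(v)=h$ is within $20000p_i$ of $i$. In that case $p_h\le p_i/K$. Set aside the stations that are the first to see some $h$; there are at most $|H|$ of them.

Let $i$ be any other station, and suppose that it sees $h$. An earlier station $j$ also sees $h$, so
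\[
Rp_j<d(i,j)\le40000p_i+2Rp_h\le40000p_i+Rp_j/2 .
\]
Hence $Rp_h\le Rp_j/K\le p_i$. So all sites $v$ with $h(v)=h$ are within $p_i$ of $h$.

If $i$ has type (b), take $v\in U'$ within $100p_i$ of $i$. All sites $v'$ with $h(v')=h(v)$ are within $102p_i$ of $i$, so the last of them leave $U'$ at this step. This happens at most $|H|$ times.

If $i$ has type (c), then $B(i,20001p_i)$ contains two stations of $H$ that are at least $98p_i$ apart. Let $n_p$ count these stations $i$ of period $p$. Let $\nu(p)$ be the largest size of a subset of $H$ with pairwise distances at least $p$. Take a subset that attains $\nu(Kp)$. For each of the $n_p$ stations $i$, delete from it the at most one point in $B(i,20002p)$ and insert the two stations just found. By~\eqref{eq:sep} and $R\ge K$, the pairwise distances are now at least $p$. Thus $n_p\le\nu(p)-\nu(Kp)$, and $\sum_pn_p\le|H|$.

\smallskip\emph{Step 2: each station of type (a) saves a robot.}
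Start with $k$ robots that serve all sites. For each station $i$ of type (a) or (b), we will contract a set $Z_i\subseteq B(i,4r_i)$ and discard at least one virtual robot, while the remaining ones still serve the live sites. In particular, at most $k$ sets are ever contracted. We claim that at all times
\begin{equation}\label{eq:distort}
d(x,y)\le2d^*(x,y)\qquad\text{for every live site $x$ and every point $y$.}
\end{equation}
Take a journey from $x$ to $y$ of length $G$ that uses the distinct sets $Z_{i_1},\dots,Z_{i_s}$ in this order. The polygon $x,i_1,\dots,i_s,y$ has length $\ell\le G+8\sum_jr_{i_j}$. It suffices to show $\sum_jr_{i_j}\le\ell/16$.

Since $x$ is live, each $r_{i_j}$ is at most $\ell/100$. Consider the first station of each period on the polygon. The one of largest period $p$ contributes at most $\ell/100$. The others contribute at most $200p/(K-1)\le p\le\ell/100$ in total.

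By~\eqref{eq:sep}, there are at most $\ell/(Rp)$ further stations of any period $p$. So each period contributes at most another $200\ell/R$, and periods above $\ell/R$ contribute nothing more. The periods up to $\ell/(Rk)$ contribute at most $200\ell/R$ together, because $s\le k$. At most $1+\log_2k$ periods lie in between. Hence
\[
\sum_jr_{i_j}\le\frac{\ell}{50}+\frac{200(2+\log_2k)\,\ell}{R}\le\frac{\ell}{16},
\]
which proves~\eqref{eq:distort}.

Now let $i$ be the next station of type (a) or (b). At this moment $i$ and the sites of $X_i$ are still live. Let $m\ge1$ be the minimum, over the windows of length $p_i$, of the number of virtual robots that visit $X_i\cup\{i\}$ in the window. In a window that attains the minimum, the visits of these robots to $X_i$ form $m$ routes, by~\eqref{eq:distort}. Replay this window alternately forwards and backwards. Since the periods in $X_i$ are less than $p_i$, this gives $m$ routes that serve $X_i$.

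Put $Z_i=\{y:d^*(i,y)\le2r_i\}$. By~\eqref{eq:distort}, $Z_i\subseteq B(i,4r_i)$, so it contains no site that stays live. A virtual robot that visits $X_i\cup\{i\}$ in a window of length $p_i$ stays in $Z_i$ throughout that window. By Observation~\ref{obs:discard} we can contract $Z_i$ and discard $m$ virtual robots. For type (a), the set $X_i$ is empty and the $m$ routes are not needed.

At the end, the visits of the remaining virtual robots to $U'$ form routes, again by~\eqref{eq:distort}. So $U$ is served by at most $k-|W|+3|H|$ routes. For $W=D$, the set $U$ is empty and every station has type (a), which shows $|D|\le k$. For general $W$ this gives $|H|\le k-|W|$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:convert}]
For each $v\in X$ fix a covering station $i(v)\in S$, and put
\[
\psi(v)=\min_{v'\in X}\bigl(d(v,v')+p_{i(v')}\bigr).
\]
The function $\psi$ is $1$-Lipschitz, and $\psi(v)\le p_{i(v)}\le p_v$. Let $q(v)$ be the power of two with $4q(v)\le\psi(v)<8q(v)$, and let $T$ be the largest period in $X$.

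\emph{Pieces.} For each window $J\subseteq[0,T]$ of each $v\in X$, select one visit to $v$ in $J$ and a window $I\subseteq J$ of length $q(v)$ that contains it. The selected visits with the same route and the same $I$ form a \emph{piece}. Taken in order of time, its sites form a path of length at most $2|I|$.

Suppose that two pieces of one route have windows $I\subseteq I'$ and contain sites $v$ and $v'$, respectively. Then $8|I|>\psi(v)\ge\psi(v')-2|I'|\ge2|I'|$, so $|I|\ge|I'|/2$. The windows of all pieces therefore have total length at most $2mT$.

\emph{Finding a station for a piece.} For $u\in S$, let $\pi(u)$ be a station $j\in S$ of smallest period with $p_j>p_u$ and $d(u,j)\le2Rp_j$, if there is one. Fix a piece with window length $q$ and a site $v$ on it. Every site $z$ of the piece has $p_z\ge p_{i(z)}\ge4q$. Let $v'$ attain the minimum in $\psi(v)$, and start with $u=i(v')$. We maintain
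\[
p_u<8q\qquad\text{and}\qquad d(v,u)\le8q+3Rp_u .
\]
Since periods are powers of $K$, the first inequality gives $p_u\le p_z$ for every $z$ on the piece.

If $Rp_u\ge q$, the piece lies within $13Rp_u$ of $u$. It is then a $u$-path of cost at most $10q$, and we stop.

If $Rp_u<q$, the piece lies within $13q$ of $u$. For each of its sites $z$, the station $j=i(z)$ has $p_j\ge4q>p_u$ and $d(u,j)\le13q+Rp_j\le2Rp_j$. So $\pi(u)$ exists, and $p_{\pi(u)}\le p_z$. If $p_{\pi(u)}\le q$, replace $u$ by $\pi(u)$, which preserves the two inequalities, and repeat. Otherwise stop and call $u$ the \emph{hub} of the piece. In this case $\pi(u)$ admits all sites of the piece.

\emph{The cover.} For each hub $u$ and each window $J\subseteq[0,T]$ of length $p_{\pi(u)}$, concatenate the pieces with hub $u$ whose windows lie in $J$ into one $\pi(u)$-path, skipping repeated sites. By the triangle inequality through $u$, each piece adds at most $28q$ to its length. The fixed costs $p_{\pi(u)}$ add up to at most $T$ per hub.

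Give every path weight $1/T$. The total load is at most $28\cdot2m+|S|$. Each path comes from a window that is no longer than the period of any of its sites. Hence the $T/p_v$ selected visits to $v$ lie on different paths, and $v$ receives weight at least $y_v$.
\end{proof}

\section{Proofs for Leaders and Schedules}\label{app:sched}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
Let $Q=v_0,v_1,\dots$. Take $v_0$ as the root and insert the other sites in order, writing $h(v)$ for the tree distance from $v$ to the root. Tentatively attach $v_j$ to $v_{j-1}$. Call an ancestor $u$ \emph{bad} if the tree distance from $v_j$ to $u$ now exceeds $2d(v_j,u)$. If there is a bad ancestor, attach $v_j$ instead to the bad ancestor $u$ closest to the root. The ancestors above $u$ were not bad, and their tree distances from $v_j$ do not increase. So the required property holds for $v_j$.

After such a shortcut, $h(v_j)\le h(v_{j-1})+d(v_{j-1},v_j)-d(v_j,u)$. Without one, $h(v_j)=h(v_{j-1})+d(v_{j-1},v_j)$. Since $h\ge0$, the shortcuts have total length at most $|Q|$. The other edges belong to $Q$.
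\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:level}]
We prove a stronger statement by induction on $|I|$. Let $I\subseteq[0,T]$ be a window of $g$ days, and let $F$ be a walk of length at most $4ag$. Then we can give each day of $I$ a closed walk from $c$ of length at most $10a+2\Delta$, such that these walks visit all sites of $X$ on $F$, and visit each site of $X$ in each of its windows inside $I$.

Shift the given plan of horizon $|I|$ to $I$. Call a window of one or more days \emph{overloaded} if its walks have average length more than $2a$. The maximal overloaded windows $I_1,I_2,\dots$ contain fewer than $g/2$ days in total. The walks of each $I_j$ have average length at most $4a$, because the window of twice its length that contains it is not overloaded. Apply the induction hypothesis to $I_j$ and the concatenation $F_j$ of its walks.

Every other day keeps its walk, of length at most $2a$. These days also share $F$, which by Observation~\ref{obs:cut} adds at most $8a+2\Delta$ to each.

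Let $J\subseteq I$ be a window of a site $v\in X$. The shifted plan visits $v$ on some day of $J$. If that day is in no $I_j$, the visit is kept. If it is in $I_j$, then either $J\subseteq I_j$, or $I_j\subseteq J$ and $v$ lies on $F_j$. In both cases the induction hypothesis gives a visit in $J$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:jobs}]
In each window of length $p_i$, a robot based at $i$ will traverse $O(1)$ closed walks from $i$, each of length $O(\beta p_i)$. Speed $O(\beta)$ is enough for this.

Fix a cell $V_c$, and let $T_c=2^{\lceil\log_2n\rceil}p_c$. A robot of station $c$ visits the sites of $V_c$ with period greater than $T_c$ in turn, at most one per window of length $p_c$, and starts again after time $T_c$. This serves those sites.

For the other sites put $g(v)=\lfloor\Lambda_c(p_v)/\beta\rfloor$. Group $0$ consists of the sites with $g(v)=0$ and is served by job $0$. For $b\ge1$, group $b$ consists of the sites with $2^{b-1}\le g(v)<2^b$ and is served by the jobs with index in $(2^{b-2},2^{b-1}]$. Each job serves at most one group, and a non-empty group $b$ has at least $2^{b-2}$ jobs.

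Let $q$ and $T$ be the smallest and largest period in group $b$. The deadlines of its jobs are at most $q$, and $\Lambda_c(T)<2^b\beta$. For each power of two $T'\in[q,T]$, take the plan of Lemma~\ref{lem:flow} and merge its days into days of length $q$. The walks then have average length $O(2^b\beta q)$. Lemma~\ref{lem:level} with $\Delta=28Rp_c$ gives a plan for the group in which every walk has length $O(2^b\beta q)$. Repeat this plan forever.

Cut each daily walk into equal parts of length $O(\beta q)$, one for each job of the group. A robot of station $i$ that holds such a job has $p_i\le q$ and $V_c\subseteq B(i,76Rp_i)$. By Observation~\ref{obs:cut}, it can cut its part into $q/p_i$ closed walks from $i$ of length $O(\beta p_i)$. It traverses one of them in each window of length $p_i$ of that day. So every site is visited in each of its windows.

All horizons used for $V_c$ are powers of two and at most $T_c\le2np_c$. Hence the schedule of a robot at $i$ repeats after at most $2n$ windows of length $p_i$, and it can be written down in polynomial time.
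\end{proof}

\section{The Number of Stations for a Constant Radius}\label{app:extra}

\begin{proof}[Proof of Lemma~\ref{lem:few}]
Start with $k$ robots that serve all sites, and process the stations by non-decreasing period. For the next station $i$, let $Z_i=\{y:d^*(i,y)\le p_i\}$. We \emph{accept} $i$ if $Z_i\subseteq B(i,\eta p_i)$, and \emph{reject} it otherwise. In each window of $i$, some virtual robot visits $i$ and therefore stays in $Z_i$. If $i$ is accepted, we contract $Z_i$ and discard one virtual robot by Observation~\ref{obs:discard}. The later stations lie outside $Z_i$ by~\eqref{eq:sep}, so they are still served. Thus at most $k$ stations are accepted.

If $i$ is rejected, some journey of length at most $2p_i$ leads from $i$ out of $B(i,\eta p_i)$. Follow it until it first leaves the ball. Each set $Z_j$ used so far meets the ball, so $\eta^2p_j<d(i,j)\le\eta p_i+\eta p_j$. Hence $p_j\le2p_i/\eta$ and $d(i,j)\le2\eta p_i$. A jump within $Z_j$ spans distance at most $2\eta p_j$. Therefore $\sum_j2\eta p_j\ge(\eta-2)p_i$, and so $\sum_jp_j/p_i\ge1/4$. Charge $p_j/p_i$ to each such $j$.

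An accepted station $j$ is charged by at most one station of each period $p$, since two of them would be within $4\eta p\le Rp$ of each other. It is charged only for periods $p\ge\eta p_j/2$, so its total charge is at most $4/\eta$. Consequently at most $16k/\eta\le\eps k/2$ stations are rejected.
\end{proof}

\end{document}
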